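\documentclass[11pt,reqno]{amsart}
\usepackage[margin=34mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\uin}{u^{\mathrm{in}}}
\newcommand{\zin}{z^{\mathrm{in}}}
\newcommand{\wi}{w_{\mathrm{I}}}
\newcommand{\wii}{w_{\mathrm{II}}}
\newcommand{\tsf}{\mathsf{T}}
\newcommand{\rk}{\mathsf{r}}
\newcommand{\nw}[1]{\|#1\|_\omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle_\omega}

\title[Incomplete diffusion via square roots]
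{Local classical solutions for cross-diffusion systems with incomplete
diffusion: a short proof via square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Druet, Hopf and J\"ungel proved that the cross-diffusion system
$\partial_tu_i=\divv(u_i\nabla(Bu)_i)$, with $B$ symmetric and positive
semidefinite, has a unique local classical solution for positive data in
$H^s(\Td)$, $s>d/2+1$. We give an elementary proof of this theorem. The
square roots of the densities obey a cubic equation with a skew-symmetric
structure, to which the Fourier--Galerkin method applies directly. One
inequality for the linearised equation yields the $H^s$ bound, the
continuity in time and the classical regularity. Neither a normal form nor
any linear hyperbolic or parabolic theory is used. The argument covers
non-integer $s$, and its existence part allows for vacuum. We also include
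a brief, independent derivation of the normal form.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the short-time solvability of the equations
\begin{equation}\label{eq:B}\tag{$\mathsf{B}$}
 \partial_tu_i=\divv(u_i\nabla p_i),\qquad p=Bu,\qquad
 t>0,\ x\in\Td,\ i=1,\dots,n,
\end{equation}
where $n,d\ge1$ and $B\in\R^{n\times n}$ is a constant matrix. The unknowns
$u_i$ are densities of populations, each of which moves down the gradient
of its own pressure $p_i$. Such systems arise as limits of interacting
particles~\cite{CDJ}. The basic example, which goes back to~\cite{GP} (see
also~\cite{BGHP}), is
\begin{equation}\label{eq:Rk1}\tag{\textsf{Rk1}}
 \partial_tu_i=\divv(k_iu_i\nabla\mathfrak p(u)),\qquad
 \mathfrak p(u)=\sum_{j=1}^na_ju_j,\qquad k_i,a_i>0 .
\end{equation}
Its diffusion matrix has rank one, so the system is not parabolic if $n>1$.

Our only assumption on $B$ is that, for some $\kappa>0$,
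\begin{equation}\label{eq:hyp}
 \xi\cdot B\xi\ge\kappa|B\xi|^2\quad\text{for all }\xi\in\R^n .
\end{equation}
Every symmetric positive semidefinite matrix $B\ne0$
satisfies~\eqref{eq:hyp}, whatever its rank, with $1/\kappa$ its largest
eigenvalue. Model~\eqref{eq:Rk1} reduces to this case by a rescaling; see
Remark~\ref{rem:rk1}.

\subsection*{Motivation and key aspects}

For symmetric positive semidefinite $B$, Druet, Hopf and
J\"ungel~\cite{DHJ} constructed unique local classical solutions
to~\eqref{eq:B} from positive $H^s$ data, $s>d/2+1$. They first split the
system into a symmetric hyperbolic and a parabolic part by a nonlinear
change of variables. They then run a Picard iteration based on the linear
theories of both parts, keeping the iterates in a region where the
symmetriser and the diffusion are uniformly positive. Continuity in $H^s$
requires a further argument with time reversal, and classical regularity is
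taken from Schauder theory.

All of these steps can be avoided. The functions $z_i=\sqrt{u_i}$ satisfy
\begin{equation}\label{eq:Z}\tag{$\mathsf{Z}$}
 \partial_tz=S_pz,\qquad p=Bz^2,\qquad\text{where}\quad
 S_py:=\nabla p\cdot\nabla y+\tfrac12\,y\Delta p
\end{equation}
and products of vectors are taken componentwise. This equation is
polynomial, so approximate solutions need not be positive. The operator
$S_p$ is skew-symmetric in $L^2$, so no symmetriser is required. Finally,
each derivative $y=\partial z$, in space or in time, solves
\[
 \partial_ty=S_py+S_qz,\qquad q=2B(zy).
\]
The only term of second order in $y$ is $\frac12z\Delta q$. Tested with
$y$, it gives $-\int\nabla(zy)\cdot B\nabla(zy)\,\dd x$, which controls
$\nabla q$ by~\eqref{eq:hyp}. This suffices to absorb all error terms
(Lemma~\ref{l:key}). We use the resulting inequality in three ways.
\begin{itemize}[leftmargin=2\parindent]
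\item With $y=\partial_{x_\nu}z$, it bounds $z$ in $H^s$.
\item With $y=\partial_tz$, it bounds $\sqrt t\,\partial_tz$ in $H^{s-1}$.
Solving~\eqref{eq:Z} for $\Delta p$ then replaces the Schauder estimates.
\item It holds in a norm slightly stronger than that of $H^{s-1}$. Hence
the approximations converge strongly in $H^s$, and the limit is continuous
in time.
\end{itemize}

\subsection*{Comparison to existing literature}

For symmetric $B$, the existence theorem and the normal form proved below
are due to~\cite{DHJ}; our contribution is the method. We do not know of
another proof of the existence theorem. The general theory of
hyperbolic--parabolic systems~\cite{KS,SerreLoc,SerreStr,AD} rests on a
diffusion matrix whose range does not depend on the state, which fails
for~\eqref{eq:Rk1}. Condition~\eqref{eq:hyp} is a version of the entropy
dissipativity used in~\cite{SerreStr}. Later work on~\eqref{eq:B} includes
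measure-valued solutions with a weak--strong stability estimate~\cite{HJ}
and global weak solutions for two species in one dimension~\cite{Elbar}.
Our uniqueness proof is in the spirit of the relative entropy method
of~\cite{HJ}.

The individual devices have well-known precedents. The operator $S_p$ is
that of the amplitude equation in semiclassical analysis, whose symmetry
was exploited by Grenier~\cite{Grenier}. A power of the density serves to
symmetrise the Euler equations up to vacuum in~\cite{MUK}, and square roots
are used as unknowns for a different cross-diffusion system in~\cite{Xu}.
Lemma~\ref{l:calc} is an elementary commutator estimate of Kato--Ponce
type~\cite{KP}. Obtaining continuity from a Fourier weight adapted to the
datum is a form of the frequency envelope method;
see~\cite{KT}, \cite[Section~10]{CCT} and~\cite{IT}. Gaining regularity
from a time-weighted bound on the time derivative is a classical technique
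for parabolic equations.

\subsection*{Outline}

The results are stated in Section~\ref{sec:main}. Section~\ref{sec:sqrt}
relates~\eqref{eq:B} to~\eqref{eq:Z} and settles uniqueness and positivity.
Solutions are constructed in Section~\ref{sec:ex}. Section~\ref{sec:nf},
on which nothing else depends, treats the normal form.

\subsection*{Notation}

We let $\R_+=(0,\infty)$, $\partial_\nu=\partial_{x_\nu}$ and
$\Td=\R^d/2\pi\Z^d$, with normalised measure. (Other periods only change
the constants.) Functions are real-valued, and
$\|f\|_{H^a}^2=\sum_{k\in\Z^d}(1+|k|)^{2a}|\widehat f(k)|^2$ for $a\in\R$.
Products, quotients, roots and logarithms of vectors are componentwise; in
particular, $(\nabla p\cdot\nabla y)_i=\nabla p_i\cdot\nabla y_i$.
Throughout, $s>d/2+1$ is a real number, $B$ satisfies~\eqref{eq:hyp}, and
$C$ denotes constants depending only on $d,n,s,\kappa$.

We use freely that $H^{s-1}$ and $H^s$ are algebras, embedded in $C(\Td)$
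and $C^1(\Td)$ respectively. The only other result on Sobolev spaces that
we quote is the composition estimate: if $F\in C^\infty(\R_+)$ and
$J\subset\R_+$ is compact, then
\begin{equation}\label{eq:comp}
 \|F(f)\|_{H^s}\le C_{F,J}\,(1+\|f\|_{H^s})\quad\text{for all }
 f\in H^s(\Td;J).
\end{equation}
See~\cite[Theorem~2.87]{BCD}; the periodic case follows by a cut-off. We
need~\eqref{eq:comp} only for $F(r)=\sqrt r$ and $F(r)=1/r$, in order to
pass between $u$ and $z$.

\section{Main results}\label{sec:main}

\subsection{The system in square-root variables}

\begin{definition}[Strong solution]
A function $v$ is a \emph{strong solution} of~\eqref{eq:B}
(resp.~\eqref{eq:Z}) on $[0,T]$ if, with $p=Bv$ (resp.\ $p=Bv^2$),
\[
 v\in C([0,T];H^s),\qquad \partial_tv,\ \nabla^2p\in L^2(0,T;H^{s-1}),
\]
and the equation holds almost everywhere.
\end{definition}

\begin{theorem}[Local solutions in square-root variables]\label{thm:Z}
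There is a constant $c_0=c_0(d,n,s,\kappa)>0$ with the following property.
Let $\zin\in H^s(\Td;\R^n)$ and $R>0$ satisfy
$\|\nabla\zin\|_{H^{s-1}}\le R$, and set $T=c_0R^{-2}$. Then~\eqref{eq:Z}
has exactly one strong solution on $[0,T]$ with $z(0)=\zin$, and
\[
 \partial_tz\in C((0,T];H^{s-1}).
\]
If $\zin$ takes values in $\R_+^n$, then so does $z$.
\end{theorem}

\subsection{The cross-diffusion system}

The next statement contains the main theorem of~\cite{DHJ} (Theorem~2.6
there; we use the numbering of the arXiv version).

\begin{theorem}[Local classical solutions]\label{thm:B}
Let $\mathcal D_0\Subset\R_+^n$ and $\uin\in H^s(\Td;\mathcal D_0)$. For
some $T=T(\|\uin\|_{H^s},\mathcal D_0)>0$, system~\eqref{eq:B} has exactly
one strong solution $u:[0,T]\times\Td\to\R_+^n$ with $u(0)=\uin$. It
satisfies
\[
 u\in C([0,T];H^s),\qquad
 \partial_tu,\ \nabla^2Bu\in L^2(0,T;H^{s-1})\cap C((0,T];H^{s-1}).
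\]
In particular, $\partial_tu$ and $\nabla^2Bu$ are continuous on
$(0,T]\times\Td$, and $u$ is a classical solution.
\end{theorem}

Continuity with values in $H^{s-1}$ is somewhat more than is asserted
in~\cite{DHJ}, and $B$ need not be symmetric. Moreover, by
Theorem~\ref{thm:Z} and Lemma~\ref{l:equiv}, a non-negative strong solution
of~\eqref{eq:B} exists for every datum $\uin=(\zin)^2$ with $\zin\in H^s$,
even if some densities vanish.

Although it plays no role in our existence proof, we also recover the
structural result~\cite[Theorem~2.5]{DHJ}.

\begin{theorem}[Normal form]\label{thm:nf}
Let $B$ be symmetric and positive semidefinite of rank $\rk\ge1$. There is
a smooth diffeomorphism $u\mapsto w=(\wi,\wii)$ from $\R_+^n$ onto a domain
in $\R^{n-\rk}\times\R^{\rk}$ under which~\eqref{eq:B} is equivalent to
\begin{align}
 \mathbb A_0^{\rm I}(w)\partial_t\wi
 &=\sum_{\nu=1}^d\mathbb A_1^{\rm I}(w,\partial_\nu\wii)\partial_\nu\wi
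 +f^{\rm I}(w,\nabla\wii),\label{eq:nf1}\\
 \mathbb A_0^{\rm II}\partial_t\wii
 &=\divv\big(\mathbb A_1^{\rm II}(w)\nabla\wii\big).\label{eq:nf2}
\end{align}
All coefficients are smooth. The matrices $\mathbb A_0^{\rm I}$,
$\mathbb A_0^{\rm II}$, $\mathbb A_1^{\rm II}$ are symmetric positive
definite, $\mathbb A_0^{\rm II}$ is constant and diagonal,
$\mathbb A_1^{\rm I}$ is symmetric and linear in $\partial_\nu\wii$, and
$f^{\rm I}$ is quadratic in $\nabla\wii$.
\end{theorem}

\begin{remark}\label{rem:rk1}
The substitution $u_i=\pi_i\widetilde u_i$ with $\pi\in\R_+^n$ replaces $B$
by $B\diag(\pi)$, so it is enough that this product satisfies the
hypotheses. For~\eqref{eq:Rk1}, the choice $\pi_i=k_i/a_i$ gives the matrix
$(k_ik_j)$ and the pressures $p_i=k_i\mathfrak p(u)$, and the variable
$\wii$ of Section~\ref{sec:nf} is a multiple of $\mathfrak p(u)$. The
rank-one results~\cite[Theorems~2.2 and~2.4]{DHJ} are therefore included.
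We neither use nor reprove the auxiliary existence theorem for abstract
systems in normal form~\cite[Theorem~2.3]{DHJ}.
\end{remark}

\section{The square-root formulation}\label{sec:sqrt}

This section rests on the identity
\begin{equation}\label{eq:skew}
 2y\,S_py=\divv(y^2\nabla p),\qquad\text{which gives}\quad
 \langle S_py,y\rangle_{L^2}=0 .
\end{equation}
A strong solution is absolutely continuous in time with values in $C(\Td)$
and is $C^1$ in space, and $p(t)\in C^2(\Td)$ for almost every $t$. This
justifies the chain rules and integrations by parts below.

\subsection{Change of variables}

\begin{lemma}\label{l:equiv}
If $z$ is a strong solution of~\eqref{eq:Z}, then $u=z^2$ is a strong
solution of~\eqref{eq:B}. If $u:[0,T]\times\Td\to\R_+^n$ is a strong
solution of~\eqref{eq:B}, then $z=\sqrt u$ is a strong solution
of~\eqref{eq:Z}.
\end{lemma}

\begin{proof}
By~\eqref{eq:skew}, $\partial_tu-\divv(u\nabla p)=2z(\partial_tz-S_pz)$, so
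only the regularity has to be checked. In the first case it follows from
the algebra property. In the second case, $u$ has compact range in
$\R_+^n$. By~\eqref{eq:comp}, the functions $z(t)$ and $1/(z(t)+z(\tau))$
are bounded in $H^s$, uniformly in $t,\tau\in[0,T]$. It remains to write
$z(t)-z(\tau)=(u(t)-u(\tau))/(z(t)+z(\tau))$ and
$\partial_tz=\partial_tu/(2z)$.
\end{proof}

\subsection{Uniqueness and positivity}

\begin{lemma}\label{l:uniq}
A strong solution $z$ of~\eqref{eq:Z} on $[0,T]$ is determined by $z(0)$.
If $z_i(0)>0$ on $\Td$, then $z_i>0$ on $[0,T]\times\Td$.
\end{lemma}

\begin{proof}
Given two solutions, let $y$ be their difference and $\bar z$ their mean,
and let $q$ and $\bar p$ be the difference and the mean of their pressures.
Then $q=2B(\bar zy)$ and, by bilinearity,
$\partial_ty=S_{\bar p}y+S_q\bar z$. Using~\eqref{eq:skew}
and~\eqref{eq:hyp},
\begin{align*}
 \frac{\dd}{\dd t}\|y\|_{L^2}^2
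 &=2\langle\nabla q\cdot\nabla\bar z,y\rangle_{L^2}
   -\langle\nabla q,\nabla(\bar zy)\rangle_{L^2}\\
 &\le2\|\nabla\bar z\|_{L^\infty}\|\nabla q\|_{L^2}\|y\|_{L^2}
   -\frac\kappa2\|\nabla q\|_{L^2}^2
 \le\frac2\kappa\|\nabla\bar z\|_{L^\infty}^2\|y\|_{L^2}^2 ,
\end{align*}
and Gronwall's lemma gives uniqueness.

Next, let
$\mu(t)=(\min z_i(0))\exp(-\frac12\int_0^t\|\Delta p_i\|_{L^\infty}\dd\tau)>0$.
The function $v=\mu-z_i$ satisfies
$\partial_tv-S_{p_i}v=\mu'-\frac12\mu\Delta p_i\le0$. Multiplying by
$2v_+=2\max\{v,0\}$, we get $\partial_t(v_+^2)\le\divv(v_+^2\nabla p_i)$.
Since $v_+(0)=0$, integration shows that $v_+=0$, that is, $z_i\ge\mu$.
\end{proof}

\section{Local classical solutions}\label{sec:ex}

We now prove Theorem~\ref{thm:Z} and deduce Theorem~\ref{thm:B}. Let $\zin$
and $R$ be as in Theorem~\ref{thm:Z}.

\subsection{Preliminaries}

We first choose a norm, slightly stronger than that of $H^{s-1}$, in which
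$\nabla\zin$ is still of size $R$. The numbers
$\alpha_k=(1+|k|)^{2s-2}|\widehat{\nabla\zin}(k)|^2$ have sum at most
$R^2$. By dominated convergence, for each $j\ge1$ there is
$\varepsilon_j\in(0,2^{-j}]$ with
$\sum_k\min\{1,\varepsilon_j(1+|k|)\}\alpha_k\le2^{-j}R^2$. For $r\ge0$,
set
\[
 \theta(r)=1+\sum_{j\ge1}\min\{1,\varepsilon_j(1+r)\},\qquad
 \omega(r)=(1+r)^{2s-2}\theta(r).
\]
With $\omega_k=\omega(|k|)$, define
\[
 \ip fg=\sum_{k\in\Z^d}\omega_k\,\widehat f(k)\cdot\widehat g(-k),\qquad
 \nw f^2=\ip ff .
\]
Then
\begin{equation}\label{eq:datum}
 \|f\|_{H^{s-1}}\le\nw f,\qquad \nw{\nabla\zin}^2\le2R^2,\qquad
 \lim_{r\to\infty}\theta(r)=\infty .
\end{equation}
The last property is needed only in Section~\ref{ssec:conv}. Until then,
the reader may think of $\nw\cdot$ as the $H^{s-1}$ norm. We stress that
the constants $C$ do not depend on the $\varepsilon_j$.

\begin{lemma}[Product and commutator]\label{l:calc}
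For scalar trigonometric polynomials $f,g,h$ and $\nu=1,\dots,d$,
\begin{align}
 \nw{fg}&\le C\nw f\nw g,\label{eq:prod}\\
 \big|\ip{f\partial_\nu g}{h}-\ip{\partial_\nu g}{fh}\big|
 &\le C\nw{\nabla f}\nw g\nw h.\label{eq:comm}
\end{align}
\end{lemma}

\begin{proof}
Let $\gamma=2s-1$. The function $\omega$ is non-decreasing, while
$(1+r)^{-\gamma}\omega(r)=\theta(r)/(1+r)$ is non-increasing. Thus
$\omega(a)\ge(\frac{1+a}{1+b})^\gamma\omega(b)$ for $0\le a\le b$. With
Bernoulli's inequality, this gives
\begin{equation}\label{eq:omega}
 \omega(2a)\le2^\gamma\omega(a),\qquad
 (1+b)\big(\omega(b)-\omega(a)\big)\le\gamma(b-a)\omega(b).
\end{equation}
Let $\Omega=\max\{\omega_k,\omega_l,\omega_m\}$. We claim that
\begin{equation}\label{eq:tri}
 \sum_{k+l+m=0}\Omega\,|\widehat f(k)||\widehat g(l)||\widehat h(m)|
 \le C\nw f\nw g\nw h .
\end{equation}
By symmetry, it suffices to sum over $|k|\ge|l|\ge|m|$. Then $|k|\le2|l|$,
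so $\Omega\le2^{\gamma/2}\sqrt{\omega_k\omega_l}$. The Cauchy--Schwarz
inequality at fixed $m$ bounds the sum by
$C\nw f\nw g\sum_m|\widehat h(m)|$, and $\sum_m|\widehat h(m)|\le C\nw h$
because $s-1>d/2$. This proves~\eqref{eq:tri}.

Since
$\ip{fg}h=\sum_{k+l+m=0}\omega_m\widehat f(k)\widehat g(l)\widehat h(m)$,
the choice $h=fg$ yields~\eqref{eq:prod}. The difference
in~\eqref{eq:comm} equals
\[
 \sum_{k+l+m=0}\mathrm i\,l_\nu(\omega_m-\omega_l)\,
 \widehat f(k)\widehat g(l)\widehat h(m).
\]
As $\big||m|-|l|\big|\le|k|$, we have
$|l||\omega_m-\omega_l|\le\gamma|k|\Omega$ by~\eqref{eq:omega}. Now
apply~\eqref{eq:tri} with $|k|\widehat f(k)$ in place of $\widehat f(k)$.
\end{proof}

The following inequality is the core of the proof.

\begin{lemma}[Linearised energy inequality]\label{l:key}
Let $p,y,z$ be $\R^n$-valued trigonometric polynomials and $q=2B(zy)$. Then
\[
 2\ip{S_py+S_qz}{y}+\frac\kappa4\nw{\nabla q}^2
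 \le C\big(\nw{\nabla^2p}+\nw{\nabla z}^2\big)\nw y^2 .
\]
\end{lemma}

\begin{proof}
Write $2S_py=\nabla p\cdot\nabla y+\divv(y\nabla p)$, integrate by parts
and use~\eqref{eq:comm} with $(f,g,h)=(\partial_\nu p_i,y_i,y_i)$:
\[
 2\ip{S_py}{y}=\sum_{\nu=1}^d\Big(\ip{\partial_\nu p\,\partial_\nu y}{y}
 -\ip{\partial_\nu y}{y\,\partial_\nu p}\Big)\le C\nw{\nabla^2p}\nw y^2 .
\]
Next, by~\eqref{eq:prod} and by~\eqref{eq:comm} with
$(f,g,h)=(z_i,\partial_\nu q_i,y_i)$,
\begin{align*}
 2\ip{S_qz}{y}&=\ip{z\Delta q}{y}+2\ip{\nabla q\cdot\nabla z}{y}\\
 &\le\ip{\Delta q}{zy}+C\nw{\nabla z}\nw{\nabla q}\nw y .
\end{align*}
Applying~\eqref{eq:hyp} to the real and imaginary parts of the Fourier
coefficients, we find
\[
 \ip{\Delta q}{zy}=-2\sum_{\nu=1}^d\ip{B\partial_\nu(zy)}{\partial_\nu(zy)}
 \le-\frac\kappa2\nw{\nabla q}^2 .
\]
Young's inequality finishes the proof.
\end{proof}

\subsection{Approximation scheme}

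Let $\Pi_N$ be the projection onto the frequencies $|k|\le N$. It commutes
with derivatives and is orthogonal both in $L^2$ and for
$\ip\cdot\cdot$. On its range, consider the polynomial ordinary
differential equation
\begin{equation}\label{eq:gal}
 \partial_tz^N=\Pi_NS_{p^N}z^N,\qquad p^N=B(z^N)^2,\qquad
 z^N(0)=\Pi_N\zin .
\end{equation}
By~\eqref{eq:skew}, $\|z^N\|_{L^2}$ is constant. Hence $z^N$ exists and is
smooth for all $t\ge0$.

\subsection{Uniform bounds}

From now on, $M$ denotes constants that may also depend on $\zin$ and $R$,
but not on $N$ or $t$.

\begin{lemma}\label{l:bounds}
There is $c_0=c_0(d,n,s,\kappa)>0$ such that, for $T=c_0R^{-2}$ and
$t\in[0,T]$,
\begin{gather}
 \nw{z^N(t)}+\nw{\nabla z^N(t)}\le M,\label{eq:b1}\\
 \int_0^T\big(\nw{\nabla^2p^N}^2+\nw{\partial_tz^N}^2\big)\dd\tau\le M,
 \label{eq:b2}\\
 t\,\nw{\partial_tz^N(t)}^2\le M.\label{eq:b3}
\end{gather}
\end{lemma}

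\begin{proof}
We omit the index $N$. Let
$\partial\in\{\partial_t,\partial_1,\dots,\partial_d\}$.
Differentiating~\eqref{eq:gal}, we see that $y=\partial z=\Pi_Ny$ solves
$\partial_ty=\Pi_N(S_py+S_qz)$ with $q=\partial p=2B(zy)$. By
Lemma~\ref{l:key},
\begin{equation}\label{eq:energy}
 \frac{\dd}{\dd t}\nw{\partial z}^2+\frac\kappa4\nw{\nabla\partial p}^2
 \le C\big(\nw{\nabla^2p}+\nw{\nabla z}^2\big)\nw{\partial z}^2 .
\end{equation}

\emph{Step 1: space derivatives.} Sum~\eqref{eq:energy} over
$\partial=\partial_1,\dots,\partial_d$ and use Young's inequality. For
$E=\nw{\nabla z}^2$ and some $C_1=C_1(d,n,s,\kappa)>0$, we obtain
\[
 E'+\frac\kappa8\nw{\nabla^2p}^2\le C_1E^2,\qquad E(0)\le2R^2 .
\]
Set $c_0=1/(4C_1)$. Then $E(t)\le2R^2/(1-2C_1R^2t)\le4R^2$ on $[0,T]$, and
therefore $\frac\kappa8\int_0^T\nw{\nabla^2p}^2\dd t\le6R^2$. Since
$\|z\|_{L^2}\le\|\zin\|_{L^2}$ controls the zero mode, \eqref{eq:b1}
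follows. Moreover, by~\eqref{eq:gal} and~\eqref{eq:prod},
\[
 \nw{\partial_tz}\le C\big(\nw{\nabla p}\nw{\nabla z}+\nw z\nw{\Delta p}\big)
 \le M\nw{\nabla^2p},
\]
because $\nabla p$ has mean zero. This proves~\eqref{eq:b2}.

\emph{Step 2: the time derivative.} Take $\partial=\partial_t$
in~\eqref{eq:energy}. By Step~1, the factor in parentheses is bounded in
$L^1(0,T)$. Gronwall's lemma gives
$\nw{\partial_tz(t)}^2\le M\nw{\partial_tz(\tau)}^2$ for
$0\le\tau\le t\le T$. Integrating over $\tau\in(0,t)$ and
using~\eqref{eq:b2}, we arrive at~\eqref{eq:b3}.
\end{proof}

\subsection{Convergence and regularity}\label{ssec:conv}

If $K$ is compact in $H^a$ and $b<a$, then the $H^a$ and $H^b$ metrics
define the same compact topology on $K$ and are thus uniformly equivalent.
Consequently:
\begin{itemize}
\item[$(*)$] A sequence of $K$-valued functions that converges uniformly in
$H^b$ converges uniformly in $H^a$.
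\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
Since $\theta(r)\to\infty$, bound~\eqref{eq:b1} confines all $z^N(t)$ to a
fixed compact subset of $H^s$. By~\eqref{eq:b2}, the $z^N$ are
equicontinuous in time with values in $H^{s-1}$. The Arzel\`a--Ascoli
theorem and~$(*)$ provide a subsequence with
\[
 z^N\to z\quad\text{in }C([0,T];H^s),\qquad z(0)=\zin .
\]
Let $p=Bz^2$. The formula $2S_pz=\nabla p\cdot\nabla z+\divv(z\nabla p)$
shows that $z\mapsto S_{Bz^2}z$ is continuous from $H^s$ to $H^{s-2}$.
Furthermore, $\Pi_N$ tends to the identity uniformly on compact subsets of
$H^{s-2}$. Hence
\[
 \partial_tz^N=\Pi_NS_{p^N}z^N\to S_pz\quad\text{in }C([0,T];H^{s-2}),
\]
and $\partial_tz=S_pz$. By~\eqref{eq:b2} and weak compactness,
$\partial_tz$ and $\nabla^2p$ belong to $L^2(0,T;H^{s-1})$. Thus $z$ is a
strong solution.

Let $0<\tau<T$. By~\eqref{eq:b3}, the functions $\partial_tz^N(t)$ with
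$t\in[\tau,T]$ lie in a fixed compact subset of $H^{s-1}$. By~$(*)$,
$\partial_tz^N\to\partial_tz$ in $C([\tau,T];H^{s-1})$. This shows that
$\partial_tz\in C((0,T];H^{s-1})$. Uniqueness and positivity were proved in
Lemma~\ref{l:uniq}.
\end{proof}

\subsection{Original variables}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By~\eqref{eq:comp}, Theorem~\ref{thm:Z} applies to $\zin=\sqrt{\uin}$ with
$R=C_{\mathcal D_0}(1+\|\uin\|_{H^s})$. It yields a positive strong
solution $z$ on $[0,T]$, where $T=c_0R^{-2}$. By Lemmas~\ref{l:equiv}
and~\ref{l:uniq}, $u=z^2$ is the only positive strong solution
of~\eqref{eq:B} with datum $\uin$.

The range of $z$ is compact in $\R_+^n$, so $1/z$ is bounded in $H^s$
by~\eqref{eq:comp}. It is continuous in $H^s$, since
$1/z(t)-1/z(\tau)=(z(\tau)-z(t))/(z(t)z(\tau))$. Therefore
\[
 \partial_tu=2z\,\partial_tz\qquad\text{and}\qquad
 \Delta p=\frac2z\,\big(\partial_tz-\nabla p\cdot\nabla z\big)
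\]
belong to $C((0,T];H^{s-1})$. So does $\nabla^2p=\nabla^2Bu$, because
$\|\nabla^2f\|_{H^{s-1}}=\|\Delta f\|_{H^{s-1}}$ for every $f$.
\end{proof}

\section{Normal form of symmetric hyperbolic--parabolic type}\label{sec:nf}

We use the variables introduced in~\cite{DHJ}. The computation becomes
short once the Jacobian is inverted explicitly. The bijectivity argument is
the classical one for Birch's theorem and for mass-action equilibria;
cf.~\cite{HoJa}.

\begin{proof}[Proof of Theorem~\ref{thm:nf}]
Write $B=P^\tsf\Lambda P$, where $\Lambda\in\R^{\rk\times\rk}$ is diagonal
and positive definite and $P\in\R^{\rk\times n}$ has orthonormal rows. Let
the rows of $Q\in\R^{(n-\rk)\times n}$ be an orthonormal basis of
$\ker B=\ker P$, so that $QP^\tsf=0$. (If $\rk=n$, all terms containing $Q$
are absent.) Define
\[
 \Phi(u)=(\wi,\wii)=(Q\log u,\,Pu),\qquad u\in\R_+^n .
\]

\emph{Step 1: the diffeomorphism.} With $U=\diag(u)$, the matrices
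$A=(QU^{-1}Q^\tsf)^{-1}$ and $G=PUP^\tsf$ are symmetric positive definite,
and
\begin{equation}\label{eq:inv}
 \begin{pmatrix}Q\\PU\end{pmatrix}
 \begin{pmatrix}U^{-1}Q^\tsf A&\ P^\tsf G^{-1}\end{pmatrix}=\mathbb I_n .
\end{equation}
The first factor is the Jacobian of $\Phi$ with respect to $\log u$, so
$\Phi$ is a local diffeomorphism. If $\Phi(u)=\Phi(v)$, then
$\log u-\log v\in\ker Q$ is orthogonal to $u-v\in\ker P$. As the logarithm
is strictly increasing, $u=v$. Hence $\Phi$ is a diffeomorphism onto a
domain.

This domain is $\R^{n-\rk}\times P\R_+^n$. Indeed, for $w$ in this set, the
superlinear function $\sum_iu_i(\log u_i-1)-\wi\cdot Qu$ has a minimiser on
$\{u\in[0,\infty)^n:Pu=\wii\}$. The minimiser lies in $\R_+^n$, since
otherwise the slope towards a positive point of the constraint set would be
$-\infty$. Variations in $\ker P$ then give $Q\log u=\wi$.

\emph{Step 2: the equations.} We have $p=P^\tsf\Lambda\wii$, so $Qp=0$.
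Put $V_\nu=\diag(P^\tsf\Lambda\partial_\nu\wii)$. Multiplying~\eqref{eq:B}
by $AQU^{-1}$ and by $\Lambda P$ gives
\[
 A\,\partial_t\wi=\sum_{\nu=1}^dAQV_\nu\,\partial_\nu\log u,\qquad
 \Lambda\,\partial_t\wii=\divv(\Lambda G\Lambda\nabla\wii).
\]
The two multipliers together form the invertible matrix
$\diag(A,\Lambda)\,\mathrm D\Phi(u)$, so this pair is equivalent
to~\eqref{eq:B}. By~\eqref{eq:inv},
$\partial_\nu\log u=U^{-1}Q^\tsf A\,\partial_\nu\wi
+P^\tsf G^{-1}\partial_\nu\wii$. We obtain~\eqref{eq:nf1}--\eqref{eq:nf2}
with $\mathbb A_0^{\rm I}=A$, $\mathbb A_0^{\rm II}=\Lambda$,
$\mathbb A_1^{\rm II}=\Lambda G\Lambda$ and
\[
 \mathbb A_1^{\rm I}=AQ\,(V_\nu U^{-1})\,Q^\tsf A,\qquad
 f^{\rm I}=\sum_{\nu=1}^dAQV_\nu P^\tsf G^{-1}\partial_\nu\wii .
\]
The matrix $\mathbb A_1^{\rm I}$ is symmetric because $V_\nu U^{-1}$ is
diagonal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD}
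J.-P. Adogbo and R.~Danchin.
Local well-posedness in the critical regularity setting for hyperbolic
systems with partial diffusion. arXiv:2409.04791, 2024.

\bibitem{BCD}
H.~Bahouri, J.-Y. Chemin, and R.~Danchin.
\emph{Fourier Analysis and Nonlinear Partial Differential Equations}.
Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem{BGHP}
M.~Bertsch, M.~E. Gurtin, D.~Hilhorst, and L.~A. Peletier.
On interacting populations that disperse to avoid crowding: preservation of
segregation. \emph{J. Math. Biol.}, 23(1):1--13, 1985.

\bibitem{CDJ}
L.~Chen, E.~S. Daus, and A.~J\"ungel.
Rigorous mean-field limit and cross-diffusion.
\emph{Z. Angew. Math. Phys.}, 70(4):Paper No.~122, 2019.

\bibitem{CCT}
M.~Christ, J.~Colliander, and T.~Tao.
A priori bounds and weak solutions for the nonlinear Schr\"odinger equation
in Sobolev spaces of negative order. arXiv:math/0612457, 2006.

\bibitem{DHJ}
P.-\'E. Druet, K.~Hopf, and A.~J\"ungel.
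Hyperbolic--parabolic normal form and local classical solutions for
cross-diffusion systems with incomplete diffusion.
\emph{Comm. Partial Differential Equations}, 48(6):863--894, 2023.
arXiv:2210.17244.

\bibitem{Elbar}
C.~Elbar.
Global existence for a system without self-diffusion and different
mobilities. arXiv:2604.14775, 2026.

\bibitem{Grenier}
E.~Grenier.
Semiclassical limit of the nonlinear Schr\"odinger equation in small time.
\emph{Proc. Amer. Math. Soc.}, 126(2):523--530, 1998.

\bibitem{GP}
M.~E. Gurtin and A.~C. Pipkin.
A note on interacting populations that disperse to avoid crowding.
\emph{Quart. Appl. Math.}, 42(1):87--94, 1984.

\bibitem{HJ}
K.~Hopf and A.~J\"ungel.
Convergence of a finite-volume scheme and dissipative
measure-valued--strong stability for a hyperbolic--parabolic
cross-diffusion system. \emph{Numer. Math.}, 157(3):951--992, 2025.

\bibitem{HoJa}
F.~Horn and R.~Jackson.
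General mass action kinetics.
\emph{Arch. Ration. Mech. Anal.}, 47:81--116, 1972.

\bibitem{IT}
M.~Ifrim and D.~Tataru.
Local well-posedness for quasilinear problems: a primer.
arXiv:2008.05684, 2020.

\bibitem{KP}
T.~Kato and G.~Ponce.
Commutator estimates and the Euler and Navier--Stokes equations.
\emph{Comm. Pure Appl. Math.}, 41(7):891--907, 1988.

\bibitem{KS}
S.~Kawashima and Y.~Shizuta.
On the normal form of the symmetric hyperbolic-parabolic systems associated
with the conservation laws.
\emph{Tohoku Math. J. (2)}, 40(3):449--464, 1988.

\bibitem{KT}
H.~Koch and N.~Tzvetkov.
On the local well-posedness of the Benjamin--Ono equation in $H^s(\R)$.
\emph{Int. Math. Res. Not.}, 2003(26):1449--1464, 2003.

\bibitem{MUK}
T.~Makino, S.~Ukai, and S.~Kawashima.
Sur la solution \`a support compact de l'\'equation d'Euler compressible.
\emph{Japan J. Appl. Math.}, 3(2):249--257, 1986.

\bibitem{SerreLoc}
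D.~Serre.
Local existence for viscous system of conservation laws: $H^s$-data with
$s>1+d/2$. \emph{Contemp. Math.}, 526:339--358, 2010.

\bibitem{SerreStr}
D.~Serre.
The structure of dissipative viscous system of conservation laws.
\emph{Phys. D}, 239(15):1381--1386, 2010.

\bibitem{Xu}
X.~Xu.
Existence theorem for a partially parabolic cross-diffusion system.
arXiv:2304.04329, 2023.

\end{thebibliography}

\end{document}
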